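\documentclass[reqno,english]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\p}{{\bf p}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title{The rigidity phase transition for all embeddings in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
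We study the $d$-dimensional rigidity matrix of $G\sim G(n,c/n)$ when the embedding is chosen after the graph, subject only to general position. Peled showed that the generic rank has a phase transition at the $d$-orientability threshold $c_d$, and that an upper bound coming from the $(d+1)$-core is attained up to $o(n)$. We prove that for every $d\ge2$ and $c\ne c_d$, this bound is attained by all embeddings in general position simultaneously, with an error that is bounded in probability. The same holds for random $k$-regular graphs with $k\neq 2d$.

The giant clique in the rigidity closure behaves differently. For every $d\geq 2$, some embedding in general position has no such clique as long as $c<c_d+1$. As $d\to\infty$, the threshold for having a giant clique in every such embedding is $(4+o(1))d$, twice the generic threshold.

Our main tool is an inequality for the local dimensions of an arbitrary linear space of functions on the edges of a random graph.
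\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Rigidity in $\R^d$ is a geometric counterpart of graph connectivity, and much work has gone into extending to it the classical theorems on connectivity and on the giant component of random graphs. Most of this work concerns generic embeddings. Here we ask how much of the rigidity phase transition remains when the embedding is only in general position, and is chosen by an adversary who sees the graph.

Let $G=(V,E)$ have $n>d$ vertices and $m$ edges, let $\p:V\to\R^d$, and write $\p_{uv}=\p(u)-\p(v)$. The row of an edge $uv$ in the rigidity matrix $R(G,\p)$ has $\p_{uv}$ in the $d$ columns of $u$, has $\p_{vu}$ in those of $v$, and is zero elsewhere. We denote the rank of this matrix by $\rk(G,\p)$. Its maximum over $\p$, denoted $\rk_d(G)$, is attained at every generic $\p$, and it decides whether generic frameworks of $G$ are rigid \cite{AR}. If the $(d+1)$-core $\tilde G$ of $G$ has $n_{d+1}$ vertices and $m_{d+1}$ edges, then
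\begin{equation}\label{eq:upper}
\rk(G,\p)\le\rk_d(G)\le m+\min(0,\,dn_{d+1}-m_{d+1}).
\end{equation}

In $G(n,c/n)$, the core appears at a constant $c=\gamma_d$ \cite{PSW}, and its edge density passes $d$ at the $d$-orientability threshold $c_d>\gamma_d$ \cite{CSW,FR}. We have $c_d=(2-o(1))d$ as $d\to\infty$. Peled \cite{Peled} proved that the generic rank has its phase transition at $c_d$. Asymptotically almost surely (a.a.s.), $\rk_d(G)=m$ if $c<c_d$, and the second inequality in \eqref{eq:upper} is tight up to $o(n)$ if $c>c_d$. The case $d=2$ is due to Kasiviswanathan, Moore and Theran \cite{KMT}. See \cite{LNPR,KLM,GP} for other results on generic rigidity of random graphs.

An embedding is in \emph{general position} if every $d+1$ of its points are affinely independent. This is much weaker than genericity. For instance, every bipartite graph placed on a sphere has an infinitesimal motion that pushes one side outward and the other inward (see \cite{BR}). Less is known about properties that hold for all such embeddings at once. On the line, Montgomery, Nenadov, Portier and Szab\'o \cite{MNPS} studied global rigidity of random graphs in all injective embeddings, and showed that a giant globally rigid subgraph appears later than in the generic setting. In the plane, Raz and Solymosi \cite{RS} found rigid subframeworks in every general position embedding of a graph with $Cn^{3/2}\log n$ edges.

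Our main result removes the genericity hypothesis from Peled's theorem and replaces its error term by a bounded one.

\begin{theorem}\label{thm:rank}
Fix $d\ge2$ and $c\ne c_d$, and let $G\sim G(n,c/n)$. There are a constant $K=K(d,c)$ and a random variable $\xi=\xi(G)$, bounded in probability, such that a.a.s.\ the following hold for \emph{every} $\p:V\to\R^d$ in general position.
\begin{enumerate}
\item If $c<c_d$, then $\rk(G,\p)\ge m-K$.
\item If $c>c_d$, then $\rk(G,\p)\ge m+dn_{d+1}-m_{d+1}-K-d\xi$.
\end{enumerate}
In particular, the maximum of $\rk_d(G)-\rk(G,\p)$ over all $\p$ in general position is bounded in probability.
\end{theorem}

The variable $\xi$ counts the vertices on certain short cycles of the core. At $c=c_d$, monotonicity and the first item give $\rk(G,\p)=m-o(n)$ for all $\p$ in general position. If $c<c_d$ and $\p$ is fixed in advance, then the first item and Lemma~\ref{lem:thin} give $\rk(G,\p)=m$ a.a.s., which recovers the exact statement of \cite{Peled}.

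When $\p$ may depend on $G$, the error cannot be removed. For $\gamma_d<c<c_d$ the core is a.a.s.\ $(d+1)$-connected \cite{Luczak}. By a theorem of Alfakih \cite{Alfakih}, based on \cite{LSS}, every $(d+1)$-connected graph has a rigid embedding in general position in $\R^d$. The core has too few edges to be rigid with independent rows, so $\rk(G,\p)<m$ for such an embedding. Above $c_d$, a loss of rank follows from the next theorem.

\medskip

The \emph{closure} $\cl(G,\p)$ is the graph of all pairs $uv$ with $\rk(G+uv,\p)=\rk(G,\p)$. Let $\widehat G$ be the $((d+1)+d)$-core, which is grown from $\tilde G$ by adding vertices, one at a time, that have at least $d$ neighbors among those already present. Peled \cite{Peled} also proved that for $c>c_d$ and generic $\p$, the closure a.a.s.\ has a giant clique containing all but $o(n)$ vertices of $\widehat G$. By Theorem~\ref{thm:rank}, an adversary can create only boundedly many new motions. It turns out that these suffice to destroy the giant clique, up to a second threshold.

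\begin{theorem}\label{thm:closure}
Fix $d\ge2$ and $c>0$, and let $G\sim G(n,c/n)$.
\begin{enumerate}
\item There is an absolute constant $C$ for which the following holds when $c>\max(c_{2d},C)$. There is a vertex set $B=B(G)$, of size bounded in probability, such that a.a.s.\ $V(\widehat G)\setminus B$ is a clique in $\cl(G,\p)$ for every $\p$ in general position.
\item If $c<c_d+1$, then a.a.s.\ there is $\p$ in general position for which $\cl(G,\p)$ has maximum degree $(\log n)^{O(1)}$.
\item For every $\eta>0$ there is $d_0$ such that if $d\ge d_0$ and $c\le(4-\eta)d$, then a.a.s.\ there is $\p$ in general position with $\cl(G,\p)=G$.
\end{enumerate}
\end{theorem}

Thus the threshold for a giant clique in every general position embedding is strictly larger than $c_d$ for all $d\ge2$, and it is $(4+o(1))d=(2+o(1))c_d$ as $d\to\infty$. We do not determine it exactly for a fixed $d$. The factor $2$ has a simple source: the adversary chooses both a position and a velocity at each vertex.

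\medskip

For the uniform random $k$-regular graph $G_{n,k}$, the generic rank is a.a.s.\ $\min(k/2,d)n+o(n)$ \cite{Peled}. This estimate can be strengthened in the same way.

\begin{theorem}\label{thm:regular}
Fix $d\ge2$ and $k\ge3$ with $k\ne2d$. There is $K=K(d,k)$ such that a.a.s.\ $\rk(G_{n,k},\p)\ge\min(k/2,d)\,n-K$ for every $\p$ in general position.
\end{theorem}

The spectral method of \cite{Peled} samples the points independently of the graph. Likewise, the rank formula of Coja-Oghlan, Erg\"ur, Gao, Hetterich and Rolvien \cite{CEGHR} for sparse random matrices does not let the nonzero entries be chosen after the pattern. We use a first moment argument instead. Given a large space of motions or stresses, we sample $t$ random vectors from it and round them, which colors the edges. The colors around a vertex are determined by a few of them and by the local geometry. The cost of describing the geometry does not grow with $t$, so the adversary's freedom becomes negligible. The coloring then has too little entropy to occur in a random graph.

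Two known ideas enter here. To make the colors well distributed we use the radial isotropic position of Barthe \cite{Barthe} and Forster \cite{Forster}; scaling arguments of this kind were used to bound ranks in non-generic settings in \cite{DSW,DGOS}. The count is a star--edge entropy inequality, of the type used by Backhausz and Szegedy \cite{BS} for random regular graphs. From \cite{Peled} we take the asymptotic rank formula, which we use only to bound edge counts of subgraphs, and a thinning argument.

\medskip

Section~\ref{sec:prelim} collects background. In Section~\ref{sec:spaces} we prove the inequality on which the paper rests. We apply it in Section~\ref{sec:rank} to prove Theorems~\ref{thm:rank} and~\ref{thm:regular}. Theorem~\ref{thm:closure} is proved in Section~\ref{sec:closure}, and Section~\ref{sec:discussion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

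\subsection{Motions and stresses}
For $\p,q:V\to\R^d$ put
\[
\Phi_{uv}(\p,q)=\langle\p(u)-\p(v),\,q(u)-q(v)\rangle .
\]
A \emph{motion} of $(G,\p)$ is a map $q$ with $\Phi_{uv}(\p,q)=0$ for all $uv\in E$. A \emph{stress} is a vector $\omega\in\R^E$ that is in equilibrium at every vertex $v$, meaning that $\sum_{u\sim v}\omega_{uv}\p_{vu}=0$. We denote the spaces of motions and stresses by $Z(G,\p)$ and $S(G,\p)$, so that
\[
\rk(G,\p)=dn-\dim Z(G,\p)=m-\dim S(G,\p).
\]
A pair $uv$ lies in $\cl(G,\p)$ if and only if $\Phi_{uv}(\p,q)=0$ for every motion $q$.

We call $\p_{vu}$, for $u\sim v$, the \emph{edge vectors} at $v$. General position implies that
\begin{equation}\label{eq:local}
\text{any $d$ or fewer edge vectors at a vertex are linearly independent.}
\end{equation}
Under \eqref{eq:local}, the support of a nonzero stress has minimum degree at least $d+1$. Hence $\rk(G,\p)=m-m_{d+1}+\rk(\tilde G,\p)$.

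\subsection{Sparse random graphs}
We write $e(T)$ for the number of edges spanned by a vertex set $T$. Let $G$ be $G(n,c/n)$ or $G_{n,k}$, with $c$ or $k$ fixed. There are constants $b,\alpha>0$ for which the following standard facts hold (see \cite{JLR}).
\begin{enumerate}[(R1)]
\item $\P(F\subseteq E(G))\le b\,(b/n)^{|F|}$ for every set $F$ of pairs.
\item A.a.s.\ $e(T)\le1.2|T|$ whenever $|T|\le\alpha n$. In particular, every subgraph of minimum degree at least $3$ has more than $\alpha n$ vertices. For every fixed $j$, a.a.s.\ $e(T)\le|T|$ whenever $|T|\le j$.
\item A.a.s.\ $\sum_v2^{\deg v}\le bn$.
\end{enumerate}
For $G_{n,k}$, (R1) comes from the configuration model. Property (R2) follows from (R1) by a union bound, and (R3) follows from Chebyshev's inequality.

If $X$ is binomial or hypergeometric with $\E X\le ya$ and $y<1$, then the Chernoff bound gives $\P(X\ge a)\le\exp(-a(y-1-\log y))$. Consequently, for each $\eta\in(0,1)$ there is $\kappa>0$ such that, for all $0<x\le1$,
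\begin{equation}\label{eq:chernoff}
\E X\le\min(1-\eta,3x)\,a\quad\Longrightarrow\quad\P(X\ge a)\le(x/e)^{\kappa a}.
\end{equation}

The following argument is taken from the proof of \cite[Theorem 1.1(1)]{Peled}.

\begin{lemma}\label{lem:thin}
Fix $K,\alpha,\eta>0$. Suppose that a linear space $\cC\le\R^E$ has dimension at most $K$, and that each of its nonzero vectors has at least $\alpha n$ nonzero entries. Delete each element of $E$ independently with probability $\eta$. With probability $1-e^{-\Omega(n)}$, no nonzero vector of $\cC$ vanishes on all deleted elements.
\end{lemma}
\begin{proof}
Examine the elements one at a time, keeping the subspace of vectors that vanish on the deleted elements found so far. While it is nonzero and fewer than $\alpha n$ elements have been examined, its support contains an unexamined element. Examining that element lowers the dimension with probability $\eta$. So the failure probability is at most $\P(\Bin(\lfloor\alpha n\rfloor,\eta)<K)$.
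\end{proof}

\subsection{The core}
Let $c>\gamma_d$, and let $\hat p$ be the largest solution of $p=\P(\Poi(cp)\ge d)$. Put $\lambda=c\hat p$ and $\pi_j=\P(\Poi(\lambda)=j)$. A.a.s.\ the core of $G(n,c/n)$ has $(c\hat p^2/2+o(1))n$ edges and $(\sum_{j>d}\pi_j+o(1))n$ vertices, of which $(\pi_{d+1}+o(1))n$ have degree $d+1$ in the core \cite{PSW,CW}. Thus $(m_{d+1}-dn_{d+1})/n$ converges in probability to
\[
\sigma_d(c)=\frac{c\hat p^2}{2}-d\sum_{j>d}\pi_j ,
\]
which is positive for $c>c_d$.

View $\hat p=\P(\Poi(\lambda)\ge d)$ and $c=\lambda/\hat p$ as functions of $\lambda$, and let $\vartheta=d\pi_d/\hat p$. Differentiation with respect to $\lambda$ gives $(1-\vartheta)/\hat p$ for $c$ and $\hat p(1-\vartheta)/2$ for $\sigma_d$. Since $\vartheta$ is strictly decreasing in $\lambda$ and we take the largest solution,
\begin{equation}\label{eq:core}
\vartheta<1\qquad\text{and}\qquad\sigma_d'(c)=\hat p^2/2\qquad\text{for all }c>\gamma_d.
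\end{equation}

We use two known bounds on edge counts. A.a.s., for all $T\subseteq V$,
\begin{equation}\label{eq:excess}
e(T)-d|T|\le\begin{cases}0,&c<c_d,\\(\sigma_d(c)+o(1))n,&c>c_d.\end{cases}
\end{equation}
The first is $d$-orientability \cite{CSW,FR}. The second holds because $e(T)-d|T|\le m-\rk_d(G)$, and $m-\rk_d(G)=(\sigma_d(c)+o(1))n$ a.a.s.\ by \cite[Theorem 1.1(2)]{Peled}.

\section{Linear spaces on the edges of a random graph}\label{sec:spaces}

The \emph{support} of a linear space $\cD\le\R^E$ is the set $\supp\cD$ of edges on which some vector of $\cD$ is nonzero. Its \emph{local dimension} $\ell_v(\cD)$ at a vertex $v$ is the dimension of its projection to the edges at $v$.

\begin{theorem}\label{thm:spaces}
Let $G$ be $G(n,c/n)$ or $G_{n,k}$. For every $\epsilon>0$ there is $K$ such that a.a.s.\ every linear space $\cC\le\R^{E(G)}$ of dimension at least $K$ has a nonzero subspace $\cD$ with
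\[
\sum_v\ell_v(\cD)\ge|\supp\cD|-\epsilon n .
\]
\end{theorem}

\subsection{Nearly orthogonal coordinates}
The first step is a version of the theorem of Barthe and Forster \cite{Barthe,Forster}. We include a short proof.

\begin{lemma}\label{lem:isotropic}
Let $\cC\le\R^E$ be nonzero, where $|E|=m$. There are a nonzero subspace $\cD\le\cC$ and an inner product on its dual $\cD^*$ with the following property. If $y_e\in\cD^*$, for $e\in F=\supp\cD$, are the coordinate functionals scaled to unit length, then
\[
\sum_{e,f\in F}\langle y_e,y_f\rangle^2\le\frac{2m^2}{\dim\cC}.
\]
\end{lemma}
\begin{proof}
Choose $\cD\neq0$ minimizing $|\supp\cD|/\dim\cD$. Put $N=|F|$ and $r=\dim\cD$, so that $N/r\le m/\dim\cC$. Identify $\cD^*$ with $\R^r$, and let $z_e$, $e\in F$, be the coordinate functionals. Suppose that those indexed by $X\subseteq F$ span a space of dimension $j$. The vectors of $\cD$ that vanish on $X$ form a space of dimension $r-j$ supported in $F\setminus X$. By minimality, $N-|X|\ge(r-j)N/r$, that is, $r|X|\le Nj$. By Edmonds' matroid partition theorem \cite{Edmonds}, the multiset with $r$ copies of each $z_e$ splits into $N$ independent sets, and these must be bases.

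Applying Hadamard's inequality to each of these bases, we get
\[
N\log\det P\le r\sum_{e\in F}\log(z_e^TPz_e)+A
\]
for every positive definite $P$, where $A$ does not depend on $P$. Hence
\[
\Psi(P)=\frac{2N}{r}\log\det P-\sum_{e\in F}\log(z_e^TPz_e)
\]
tends to $-\infty$ as $\det P\to0$, and so attains a maximum on $\{0\prec P\preceq I\}$. Use the inner product defined by a maximizer. For a unit vector $u$ and $0<t<1$, the form $\langle z,z\rangle-t\langle u,z\rangle^2$ lies in the same domain. Therefore
\[
\frac{2N}{r}\log(1-t)-\sum_{e\in F}\log\big(1-t\langle u,y_e\rangle^2\big)\le0 .
\]
Letting $t\to0$ gives $\sum_e\langle u,y_e\rangle^2\le2N/r$. Now sum over $u=y_f$.
\end{proof}

\subsection{Counting colorings}

\begin{lemma}\label{lem:count}
Let $G$ satisfy {\rm(R1)}, and fix $\Delta\ge1$ and $\epsilon>0$. There is $\delta>0$ such that a.a.s.\ the following holds. If $F\subseteq E(G)$ has maximum degree at most $\Delta$, and $(y_e)_{e\in F}$ are unit vectors in a Euclidean space with $\sum_{e,f}\langle y_e,y_f\rangle^2\le\delta n^2$, then
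\[
\sum_v\dim\operatorname{span}\{y_e: v\in e\in F\}\ge|F|-2\epsilon n .
\]
\end{lemma}
\begin{proof}
Put $t=\lceil(\Delta^2+1)/\epsilon\rceil$, and fix $L\ge1$ with $\Delta t/L^2\le\epsilon/4$. Let $Q$ be a large integer, to be chosen last, and put $\delta=Q^{-t}/4$. The constants $C_1,C_2,C_3$ below do not depend on $Q$. We show that any $F$ that violates the conclusion contains a graph from a fixed family, and that $G$ is unlikely to contain a member of this family.

\smallskip\noindent\emph{The coloring.}
Let $Y_e\in\R^t$ list the inner products of $y_e$ with $t$ independent standard Gaussian vectors. Give $e$ the color $\varphi(e)=\lfloor QY_e\rfloor\in\mathbb Z^t$, and let $F'$ be the set of edges with $\|Y_e\|_\infty\le L$. Then $\E|F\setminus F'|\le\Delta nt/L^2\le\epsilon n/4$.

At most $4\delta n^2=Q^{-t}n^2$ ordered pairs $e,f$ have $\langle y_e,y_f\rangle\ge1/2$. For any other pair, $\|y_e-y_f\|\ge1$, so the coordinates of $Y_e-Y_f$ are independent with densities at most $1/2$. Such a pair receives equal colors with probability at most $Q^{-t}$. The expected number of ordered pairs with equal colors is therefore at most $2\Delta^2Q^{-t}n^2$.

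By Markov's inequality, we may fix an outcome in which $|F\setminus F'|\le\epsilon n$ and the sizes $h_i$ of the color classes of $F'$ satisfy
\begin{equation}\label{eq:collisions}
\sum_ih_i^2\le4\Delta^2Q^{-t}n^2 .
\end{equation}
Let $h=|F'|$ and $r_v=\dim\operatorname{span}\{y_e:v\in e\in F'\}$. Since $F$ violates the conclusion,
\begin{equation}\label{eq:deficit}
\sum_vr_v\le h-\epsilon n .
\end{equation}
In particular, $h\ge\epsilon n$.

\smallskip\noindent\emph{The colors at a vertex.}
Among the edges of $F'$ at $v$, choose a set $I$ of $r_v$ edges whose vectors span a parallelepiped of maximum volume. By Cramer's rule, every other edge $e\in F'$ at $v$ has $y_e=\sum_{f\in I}\mu_{ef}y_f$ with $|\mu_{ef}|\le1$. The vectors $Y_e$ satisfy the same relations. Round each $\mu_{ef}$ to a multiple $\tilde\mu_{ef}\in[-1,1]$ of $1/Q$. Then
\[
\Big\|\varphi(e)-\sum_{f\in I}\tilde\mu_{ef}\,\varphi(f)\Big\|_\infty\le1+\Delta L+\Delta\le3\Delta L .
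\]
List the colors at $v$, starting with those of $I$. There are at most $(3LQ)^{tr_v}$ choices for the colors of $I$, at most $(3Q)^{\Delta^2}$ choices for the rounded coefficients, and then at most $(7\Delta L)^{t\Delta}$ choices for the other colors. So, given $r_v$, there are at most $C_1Q^{tr_v+\Delta^2}$ possible lists. By \eqref{eq:deficit}, for a given $h$ the number of possible systems of lists at all the vertices is at most
\[
C_2^n\,Q^{t(h-\epsilon n)+\Delta^2n}\le C_2^n\,Q^{th-n}.
\]

\smallskip\noindent\emph{The union bound.}
Given the lists, $F'$ is obtained by pairing up the $2h_i$ occurrences of each color $i$. By the weighted AM--GM inequality and \eqref{eq:collisions}, the number of ways to do so is at most
\[
\prod_i(2h_i)^{h_i}\le\Big(\frac2h\sum_ih_i^2\Big)^h\le\Big(\frac{8\Delta^2n}{\epsilon\,Q^t}\Big)^h .
\]
By (R1), the probability that $G$ contains one of these graphs is at most
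\[
\sum_{h\le\Delta n}b\,C_2^n\,Q^{-n}\,(8b\Delta^2/\epsilon)^h\le(C_3/Q)^n .
\]
Take $Q\ge2C_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spaces}]
By (R3), there is $\Delta$ such that a.a.s.\ at most $\epsilon n/3$ edges meet a vertex of degree more than $\Delta$. Let $\delta$ be given by Lemma~\ref{lem:count} for $\Delta$ and $\epsilon/3$. Choose $K$ so that a.a.s.\ $2m^2/K\le\delta n^2$. Given $\cC$, take $\cD$ and $(y_e)$ from Lemma~\ref{lem:isotropic}. The vectors $y_e$ at $v$ span a space of dimension $\ell_v(\cD)$. Remove from $\supp\cD$ the edges that meet a vertex of degree more than $\Delta$, and apply Lemma~\ref{lem:count} to the rest.
\end{proof}

\begin{corollary}\label{cor:stress}
Let $G$ be $G(n,c/n)$ or $G_{n,k}$. For every $\epsilon>0$ there is $K$ such that a.a.s.\ the following holds for every subgraph $G''\subseteq G$ and every embedding $x$, in any dimension. If $\dim S(G'',x)\ge K$, then the support $F$ of some nonzero space of stresses of $(G'',x)$ satisfies
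\[
\sum_v\rho_v(F)\le|F|+\epsilon n,
\]
where $\rho_v(F)$ is the dimension of the span of the edge vectors of $F$ at $v$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:spaces} to $S(G'',x)$. Equilibrium at $v$ gives $\ell_v(\cD)\le\deg_F(v)-\rho_v(F)$. Sum over $v$.
\end{proof}

\section{The rank}\label{sec:rank}

To apply Theorem~\ref{thm:spaces} we need two properties of $G\sim G(n,c/n)$. The relevant edge counts must hold with a linear margin, and motions of the core must have large supports.

\subsection{Margins}
For $U\subseteq V(\tilde G)$, let $e^*(U)$ be the number of edges of $\tilde G$ that meet $U$.

\begin{lemma}\label{lem:margin}
For $c\ne c_d$ and $\alpha>0$ there is $\epsilon>0$ such that a.a.s.:
\begin{enumerate}
\item if $c<c_d$, then $e(T)<d|T|-\epsilon n$ for all $T\subseteq V$ with $|T|\ge\alpha n$;
\item if $c>c_d$, then $e^*(U)>d|U|+\epsilon n$ for all $U\subseteq V(\tilde G)$ with $|U|\ge\alpha n$.
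\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fix $c<c'<c_d$ and put $\epsilon=(c'-c)\alpha^2/4$. If a violating set $T$ exists, choose one, and then add random edges to reach $G(n,c'/n)$. A.a.s.\ more than $\epsilon n$ new edges fall inside $T$. By \eqref{eq:excess}, this can happen only with probability $o(1)$.

(2) Write $\sigma=\sigma_d$. Choose $\eta>0$ so small that $(1-\eta)c>c_d$ and
\[
\sigma((1-\eta)c)<\sigma(c)-\eta c\,\sigma'(c)+\eta\alpha/2,
\]
and put $\epsilon=\eta\alpha/2$. Suppose that $U$ is a violating set, and let $T=V(\tilde G)\setminus U$. Then $e(T)-d|T|\ge(\sigma(c)-\epsilon-o(1))n$. Also, by \eqref{eq:core},
\[
e(T)\le m_{d+1}-|U|\le(c\,\sigma'(c)-\alpha+o(1))n .
\]
Now delete each edge of $G$ independently with probability $\eta$. A.a.s.\ $T$ loses $\eta\,e(T)+o(n)$ edges, after which
\[
e(T)-d|T|\ge\big(\sigma(c)-\eta c\,\sigma'(c)+\eta\alpha/2-o(1)\big)n .
\]
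By \eqref{eq:excess} for $G(n,(1-\eta)c/n)$, this has probability $o(1)$.
\end{proof}

\subsection{Small supports}
Call a nonempty set $U\subseteq V(\tilde G)$ \emph{loose} if each of its vertices has fewer than $d$ neighbors in $V(\tilde G)\setminus U$.

\begin{lemma}\label{lem:loose}
Let $c>\gamma_d$. There are $\alpha>0$ and a vertex set $B_0=B_0(G)$, of size bounded in probability, such that a.a.s.\ every loose set of size at most $\alpha n$ is contained in $B_0$.
\end{lemma}
\begin{proof}
Call a vertex \emph{light} if its degree in the core is $d+1$. Let $B_0$ be the union of all cycles of light vertices of length at most $\alpha n$. The components of a loose set are loose, so consider a connected loose set $U$ with $|U|\le\alpha n$. The graph $G[U]$ has minimum degree at least $2$, and its vertices of degree $2$ are light. If it is a cycle, then $U\subseteq B_0$. Otherwise, it is a subdivision, by light vertices, of a multigraph with $a\ge1$ vertices and $j\ge3a/2$ edges. By (R2), we may assume that it has at most $2\alpha n$ edges.

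Condition on the vertex set and degree sequence of the core, and assume that they are typical in the sense of Section~\ref{sec:prelim}. The core is then uniformly distributed. By (R3), the configuration model with these degrees is simple with probability bounded away from zero \cite{Janson}, so we may work in that model.

Any $i\le2\alpha n$ given pairs of half-edges are all matched with probability at most $D^{-i}$, where $D=2m_{d+1}-4\alpha n$. Let $\nu$ be the number of light vertices. A light vertex with an ordered pair of its half-edges can be chosen in $d(d+1)\nu$ ways. We have $d(d+1)\nu/(2m_{d+1})\to\vartheta<1$ by \eqref{eq:core}. So for all small $\alpha$, the ratio $d(d+1)\nu/D$ is at most a fixed $\vartheta'<1$. It follows that $\E|B_0|\le\sum_{i\geq 1}(\vartheta')^i=O(1)$.

To count the subdivisions, choose the $a$ branch vertices and a set of half-edges at each of them. By (R3), this can be done in at most $(bn)^a/a!$ ways. Pair the $2j$ chosen half-edges in at most $(2j)^j$ ways, and insert a sequence of light vertices into each pair. Summing over the lengths of these sequences, the expected number of subdivisions is at most
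\[
\frac{(bn)^a}{a!}\left(\frac{2j}{(1-\vartheta')D}\right)^j\le\left(\frac{C'j}{n}\right)^{j/3}.
\]
Here we used $a\le2j/3$, and $C'$ does not depend on $\alpha$. For small $\alpha$, the sum over $a\le j\le2\alpha n$ is $o(1)$.
\end{proof}

\subsection{Proofs of the rank theorems}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $\alpha$ be small enough for (R2) and, if $c>c_d$, for Lemma~\ref{lem:loose}. Take $\epsilon$ from Lemma~\ref{lem:margin}, and then $K$ from Theorem~\ref{thm:spaces} and Corollary~\ref{cor:stress}. None of the events in these statements involves $\p$. Assume that they all hold, and let $\p$ satisfy \eqref{eq:local}.

(1) Suppose that $\dim S(G,\p)\ge K$. Let $F$ be given by Corollary~\ref{cor:stress}, and let $T$ be its vertex set. Since $F$ has minimum degree at least $d+1$, we have $|T|>\alpha n$, and $\rho_v(F)=d$ for all $v\in T$. Thus $d|T|\le e(T)+\epsilon n$, contradicting Lemma~\ref{lem:margin}(1).

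(2) Put $\xi=|B_0|$, and let $\cQ$ be the space of motions of $(\tilde G,\p)$ that vanish on $B_0$. It suffices to show that $\dim\cQ<K$, because then $\rk(\tilde G,\p)\ge dn_{d+1}-K-d\xi$.

Orient the edges of the core arbitrarily, and define $y:\cQ\to\R^E$ by
\[
y(q)_{uv}=\langle q(u),\p_{uv}\rangle=\langle q(v),\p_{uv}\rangle
\]
on these edges and by zero on all others. The map $y$ is injective by \eqref{eq:local}. If $\dim\cQ\ge K$, then Theorem~\ref{thm:spaces} gives a nonzero subspace $\cQ'\le\cQ$ such that $\cD=y(\cQ')$ and $F=\supp\cD$ satisfy $\sum_v\ell_v(\cD)\ge|F|-\epsilon n$.

Let $U$ be the set of vertices at which some $q\in\cQ'$ is nonzero. Every edge of $F$ has both endpoints in $U$. For $v\in U$, let $z_v$ be the number of core edges at $v$ that are not in $F$. Their edge vectors are orthogonal to the nonzero space $\{q(v):q\in\cQ'\}$. By \eqref{eq:local}, $z_v<d$ and $\ell_v(\cD)\le d-z_v$. In particular $U$ is loose. It is disjoint from $B_0$, so $|U|>\alpha n$. Finally, $\sum_{v\in U}z_v\ge e^*(U)-|F|$, and hence
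\[
|F|-\epsilon n\le\sum_v\ell_v(\cD)\le d|U|-e^*(U)+|F| .
\]
This contradicts Lemma~\ref{lem:margin}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Repeat the previous proof with $\alpha$ from (R2), $\epsilon=\alpha/3$ and $B_0=\emptyset$. If $k<2d$, then $e(T)\le d|T|-|T|/2$ for all $T$, which replaces Lemma~\ref{lem:margin}(1). If $k>2d$, then the graph is its own core, and $e^*(U)\ge d|U|+|U|/2$ replaces Lemma~\ref{lem:margin}(2). In this case a loose set induces minimum degree at least $k-d+1\ge3$, so (R2) replaces Lemma~\ref{lem:loose}.
\end{proof}

\section{The closure}\label{sec:closure}

\subsection{The giant clique above $c_{2d}$}
Let $\p$ be in general position and let $q$ be a motion of $(G,\p)$. Let $H\supseteq G$ be the graph of all pairs with $\Phi_{uv}(\p,q)=0$. Our plan is to split $H$ into a structured part and a sparse part, and to show that the sparse part cannot hold enough edges of $G$.

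Put $\bar\p(v)=(\p(v),1)$ and $\bar q(v)=(q(v),-\langle\p(v),q(v)\rangle)$. For a square matrix $M$ of order $d+1$, let
\[
V_M=\{v:\bar q(v)=M\bar\p(v)\},\qquad M'=-M^T .
\]
For all $u,v$ we have $-\Phi_{uv}=\langle\bar\p(u),\bar q(v)\rangle+\langle\bar\p(v),\bar q(u)\rangle$. If $u\in V_M$, this equals $\langle\bar\p(u),\bar q(v)-M'\bar\p(v)\rangle$. Any $d+1$ of the vectors $\bar\p(v)$ form a basis, so we obtain the following.
\begin{enumerate}[(a)]
\item Any $d+1$ vertices lie in exactly one set $V_M$.
\item A vertex with $d+1$ $H$-neighbors in $V_M$ lies in $V_{M'}$.
\item If $M=M'$, then $V_M$ is a clique of $H$, and it contains every vertex with $d$ $H$-neighbors in $V_M$.
\end{enumerate}
For (c), note that $\bar q(v)-M\bar\p(v)$ is also orthogonal to $\bar\p(v)$ when $M$ is skew-symmetric.

The sparse part is handled by the double sampling argument from the theory of $\epsilon$-nets \cite{HW}. We combine it with a theorem of R\'onyai, Babai and Ganapathy \cite{RBG}: $h$ polynomials of degree at most $3$ in $N$ variables have at most $\binom{3h+N}{N}$ zero patterns.

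\begin{lemma}\label{lem:sampling}
Fix $c,d,\eta,L>0$. There is $\theta\in(0,1)$ such that the following holds for large $n$. Consider a fixed family of polynomials of degree at most $3$ in $N\le3dn$ real variables, indexed by distinct pairs of vertices. Let $\mathcal B$ be the event that $m\le cn$ and that, at some point, at most $\theta n^2$ of the polynomials vanish, while at least $N+\eta n$ of those that vanish are indexed by edges of $G\sim G(n,c/n)$. Then $\P(\mathcal B)\le e^{-Ln}$.
\end{lemma}
\begin{proof}
Generate $G$ from $G^+\sim G(n,c/(\theta n))$ by keeping each edge with probability $\theta$. On $\mathcal B$, choose a point as a function of $G$, and let $X$ be the set of pairs whose polynomials vanish there. Given $G$, each non-edge lies in $G^+$ with probability at most $c/(\theta n)$. By Markov's inequality, with conditional probability at least $1/2$ we have $|X\cap E(G^+)|\le5cn$ and $|E(G^+)|\le3cn/\theta$.

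Now condition instead on a graph $G^+$ with $h\le3cn/\theta$ edges. The number of zero patterns on its edges is at most
\[
\binom{3h+N}{N}\le\theta^{-N}(1+\theta)^{3h+N}\le\theta^{-N}e^{(9c+3d)n}.
\]
A pattern with at most $5cn$ zeros keeps $N+\eta n$ of them in $G$ with probability at most $2^{5cn}\theta^{N+\eta n}$. Hence $\P(\mathcal B)\le2e^{(9c+3d)n}2^{5cn}\theta^{\eta n}$, and we take $\theta$ small.
\end{proof}

For vertex sets $A,A'$ that are equal or disjoint, let $e(A,A')$ be the number of edges of $G$ that join a vertex of $A$ to a vertex of $A'$.

\begin{lemma}\label{lem:block}
Let $c>c_{2d}$. A.a.s., for every $\p$ in general position and every motion $q$, there are a matrix $M$ and sets $A\subseteq V_M$, $A'\subseteq V_{M'}$, equal or disjoint and not both empty, with $e(A,A')\ge(c/4-1)|A\cup A'|$.
\end{lemma}
\begin{proof}
Let $\tau=\max(\sigma_{2d}(c),\,c/2-2d)>0$. A.a.s.\ there is a set $T$ with $e(T)\ge2d|T|+(\tau-o(1))n$, namely the $(2d+1)$-core or $V$. Fix $0<\eta<\min(\tau,1)/3$. By (R3), there is an integer $J$ such that a.a.s.\ every set of at most $2n/J$ vertices meets at most $\eta n$ edges. Put $\beta_0=1/2$. Given $\beta_i$, let $\theta_i$ be given by Lemma~\ref{lem:sampling} with $L=1+\log(4/\beta_i+2)$, and put $\beta_{i+1}=\min(\beta_i,\theta_i^{d+1})$.

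Given $\p$ and $q$, let $\cM_i$ be the set of matrices $M$ with $\max(|V_M|,|V_{M'}|)\ge\beta_in$. Distinct sets $V_M$ share at most $d$ vertices by (a), so $|\cM_i|\le4/\beta_i$. The sets $W_i=\bigcup_{M\in\cM_i}V_M$ increase with $i$, so $|W_{i+1}\setminus W_i|\le n/J$ for some $i<J$. Let $T'$ be obtained from $T$ by removing $W_{i+1}\setminus W_i$ and the $O(1)$ vertices that lie in two of the sets $V_M$, $M\in\cM_{i+1}$. Then $e(T')\ge e(T)-\eta n$, and $V_M\cap T'=\emptyset$ for $M\in\cM_{i+1}\setminus\cM_i$.

The sets $A_M=V_M\cap T'$, for $M\in\cM_i$, are disjoint. Let $W$ be their union. Let $\Gamma$ consist of all pairs in $T'$ except those that join $A_M$ to $A_{M'}$ for some $M\in\cM_i$.

In the graph $H\cap\Gamma$, no $d+1$ vertices have $\beta_{i+1}n$ common neighbors. Indeed, by (a) and (b) they would lie in some $V_M$ and their common neighbors in $V_{M'}$. Then $M\in\cM_{i+1}$, hence $M\in\cM_i$, and these pairs would not be in $\Gamma$. Thus the degrees in $H\cap\Gamma$ satisfy $\sum_v\binom{\deg v}{d+1}\le\beta_{i+1}n\binom n{d+1}$. By convexity, $|H\cap\Gamma|\le\theta_in^2$.

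For $v\in A_M$, replace $q(v)$ by the first $d$ coordinates of $M\bar\p(v)$. The functions $\Phi_{uv}$, $uv\in\Gamma$, become polynomials of degree at most $3$ in the points $\p(v)$ for $v\in T'$, the vectors $q(v)$ for $v\in T'\setminus W$, and the entries of the matrices in $\cM_i$. The number of variables is $N=2d|T'|-d|W|+O(1)$. This family of polynomials depends only on $T'$, the sets $A_M$, and the pairing $M\mapsto M'$. So there are $O((4/\beta_i+2)^n)$ possible families, and a.a.s.\ the event of Lemma~\ref{lem:sampling} fails for all of them and all $i<J$.

Since $q$ is a motion, it follows that $|E(G)\cap\Gamma|<N+\eta n$. Summing over the unordered pairs $\{M,M'\}\subseteq\cM_i$, with $M=M'$ allowed, we get
\[
\sum e(A_M,A_{M'})\ge e(T')-N-\eta n\ge d|W|+(\tau-3\eta)n .
\]
In particular, $W\ne\emptyset$. The right-hand side is at least $(d+\tau-1)|W|$, and $d+\tau\ge\max(d,c/2-d)\ge c/4$. The lemma follows by averaging.
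\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}(1)]
Since $c_{2d}/d\to4$, we may take $C$ so large that $d\le0.26c$ and $c/4-1\ge0.24c$. For large $C$, the following three properties hold, the first two a.a.s.

(i) \emph{If $A,A'$ are equal or disjoint, $t=|A\cup A'|\geq 1$ and $e(A,A')\ge0.24ct$, then $\max(|A|,|A'|)\ge0.4n$.} If both sets are smaller, then $\E\,e(A,A')\le ct\min(0.2,\,t/(2n))$. There are at most $(3en/t)^t$ such pairs of sets, so the claim follows from \eqref{eq:chernoff} with $x=t/n$.

(ii) \emph{If $|A|\ge0.4n$, then all but at most $0.01n$ vertices have more than $d$ neighbors in $A$.} For a set $U$ of $\lceil0.01n\rceil$ vertices, the sum over $v\in U$ of the number of neighbors of $v$ in $A$ has mean at least $(0.4-o(1))c|U|$. It is a sum of independent variables in $[0,2]$, so it is at most $0.26c|U|$ with probability $e^{-\Omega(cn)}$. There are at most $4^n$ pairs $A,U$.

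(iii) \emph{Let $B$ be the union of all connected sets $D$ such that $|D|\le0.01n$, $G[D]$ contains a cycle, and at most $d|D|$ edges leave $D$. Then $\E|B|=O(1)$.} The expected number of connected unicyclic subgraphs on $t$ vertices is at most $(ec)^t$. Independently, at most $0.26ct$ edges leave a given set of $t\le0.01n$ vertices with probability at most $e^{-ct/4}$. So $\E|B|\le\sum_tt\,(ec\,e^{-c/4})^t$.

Now let $\p$ be in general position and let $q$ be any motion. By Lemma~\ref{lem:block} and (i), some $V_M$ has at least $0.4n$ vertices. By (ii) and (b), $|V_{M'}|\ge0.99n$, and then also $|V_M|\ge0.99n$. Hence $M=M'$ by (a). By (c), $V_M$ is a clique of $H$, and every vertex outside it has at most $d-1$ neighbors in it.

Let $D$ be a component of $G-V_M$ that meets $\widehat G$. Then $D$ meets the core, since otherwise the first vertex of $D$ to be added to $\widehat G$ would have $d$ neighbors in $V_M$. The core vertices in $D$ induce minimum degree at least $2$, so $D$ contains a cycle, and $D\subseteq B$. Therefore $V(\widehat G)\setminus B\subseteq V_M$, and $\Phi_{uv}(\p,q)=0$ for all $u,v\in V(\widehat G)\setminus B$. As $q$ was arbitrary, this set is a clique in $\cl(G,\p)$.
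\end{proof}

\subsection{Pinning a bounded set}
Both constructions of flexible embeddings start from a very degenerate one. The next lemma gives the freedom that is needed to reach general position. Throughout the rest of this section, $j=7(d+1)$. By (R2), we may assume that every subgraph on at most $j$ vertices has a vertex of degree at most $2$.

\begin{lemma}\label{lem:pin}
Fix $c<c'$, $K$ and $D$. Let $G'\sim G(n,c'/n)$, and let $F'\subseteq G'$ and $x:V\to\R^D$ be chosen depending on $G'$. Suppose that a.a.s.\ $\dim S(F',x)\le K$ and any two or fewer edge vectors of $(F',x)$ at a vertex are independent. Obtain $G\sim G(n,c/n)$ by keeping each edge of $G'$ independently with probability $c/c'$, and let $F=F'\cap G$.

Then a.a.s.\ every set $T$ of at most $d+1$ vertices lies in a set $\bar T$, with $|\bar T|\le7|T|$, that has the following property. The rows of $R(F,x)$ indexed by the edges not inside $\bar T$ are independent, even after the columns of $\bar T$ are deleted.
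\end{lemma}
\begin{proof}
Take $\alpha$ from (R2) for $G'$, and count edges in $G'$. Let $\bar T\supseteq T$ maximize $e(\bar T)-1.4|\bar T|$ subject to $|\bar T|\le\alpha n$. The maximum is at least $-1.4|T|$ and at most $-0.2|\bar T|$, so $|\bar T|\le7|T|$.

Let $\cC$ be the space of vectors on the edges of $F'$ that vanish inside $\bar T$ and are in equilibrium at all vertices outside $\bar T$. Then $\dim\cC\le K+Dj$. Let $0\ne\omega\in\cC$, and let $U$ be the set of vertices outside $\bar T$ that meet its support. Each of them meets at least three edges of the support, so the support has at least $1.5|U|$ edges. Hence $e(\bar T\cup U)\ge e(\bar T)+1.5|U|$, and the choice of $\bar T$ forces $|U|>\alpha n/2$.

By Lemma~\ref{lem:thin}, with probability $1-e^{-\Omega(n)}$ no nonzero vector of $\cC$ is supported on $F$. This is the required independence. Take a union bound over the $O(n^{d+1})$ sets $T$.
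\end{proof}

\subsection{Flexible embeddings below $c_d+1$}
Here we use the symmetry $\Phi_{uv}(\p,q)=\Phi_{uv}(q,\p)$. We construct a degenerate embedding with a motion in general position, and then exchange their roles.

\begin{claim}\label{clm:small}
Let $\bar G$ be a graph in which every subgraph has a vertex of degree at most $2$. For almost every $\p:V(\bar G)\to\R^d$, some motion of $(\bar G,\p)$ is in general position.
\end{claim}
\begin{proof}
Let $q$ be generic, let $A$ be a rational skew-symmetric matrix of rank $2$, and put $\p_1(v)=Aq(v)$. Then $q$ is a motion of $(\bar G,\p_1)$. The points $\p_1(v)$ are in general position in a plane, so $R(\bar G,\p_1)$ has independent rows. Hence, for all $\p$ near $\p_1$, some motion of $(\bar G,\p)$ is near $q$ and so is in general position. Outside a proper algebraic set, $Z(\bar G,\p)$ has a basis that is rational in $\p$. So the conclusion extends from an open set to almost every $\p$.
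\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}(2)]
Choose positive $a_0<c_d$ and $a_1<1$ with $c'=a_0+a_1>c$. Split the edges of $G'\sim G(n,c'/n)$ at random into $G_0\sim G(n,a_0/n)$ and $G_1\sim G(n,a_1/n)$. Call a component of $G_1$ \emph{bad} if one of its edges lies on a cycle of $G'$ that has at most $j$ edges in $G_0$. The expected total length of these cycles is at most $\sum_\ell\sum_{i\le j}\binom\ell ia_0^ia_1^{\ell-i}=O(1)$. A.a.s.\ all components of $G_1$ have size $O(\log n)$, so the bad ones contain $o(n)$ edges.

The \emph{clusters} are the components of $G_1$ that are not bad, together with the single vertices of the bad components. Let $F'$ consist of the edges of $G'$ that join different clusters. Every forest in $F'$ with at most $j$ edges remains a forest when the clusters are contracted. Indeed, a new cycle would lift to a cycle of $G'$ that makes one of the clusters bad.

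Let $\p^0$ place each cluster at a single standard Gaussian point, independently for different clusters. The edge vectors of any forest as above then have a joint density. This has two almost sure consequences. First, $(F',\p^0)$ satisfies \eqref{eq:local}. Second, the conclusion of Claim~\ref{clm:small} holds at $\p^0$ for every subgraph of $F'$ on at most $j$ vertices, because its rigidity matrix is determined by the edge vectors of a spanning forest.

The graph $F'$ has only $o(n)$ edges outside $G_0$, so it inherits the conclusion of Lemma~\ref{lem:margin}(1) from $G_0$. The proof of Theorem~\ref{thm:rank}(1), with Corollary~\ref{cor:stress} applied to $G'$, shows that $\dim S(F',\p^0)$ is a.a.s.\ at most a constant. Apply Lemma~\ref{lem:pin} with $x=\p^0$, obtaining $G$ and $F$. For each set $T$ of $d+1$ vertices, every motion of $(F[\bar T],\p^0)$ extends to a motion of $(F,\p^0)$. So some motion of $(F,\p^0)$ is affinely independent on $T$.

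Call a pair $uv$ \emph{far} if $u$ and $v$ lie in different clusters and have distance more than $j$ in $G$. For such a pair, choose $T$ containing $u$ and $v$. They lie in different components of $F[\bar T]$, and translating one component gives a motion with $\Phi_{uv}\ne0$.

Thus almost every $q\in Z(F,\p^0)$ is in general position and has $\Phi_{uv}(\p^0,q)\ne0$ for all far pairs. Moreover, $\Phi_{uv}(\p^0,q)=0$ for every edge of $G$, since $\p^0_{uv}=0$ on the edges outside $F$. By symmetry, $\p^0$ is a motion of $(G,q)$, and it shows that no far pair lies in $\cl(G,q)$. A.a.s.\ all degrees in $G$ are at most $\log n$, so each vertex lies in only $(\log n)^{O(1)}$ pairs that are not far.
\end{proof}

\subsection{Flexible embeddings below $(4-o(1))d$}
Assume that $\eta<1$. We take a large integer $s=s(\eta)$, and then $d$ large in terms of $\eta$ and $s$. Put $\chi=\lfloor d/s\rfloor$ and $c'=(4-\eta/2)d$.

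\begin{lemma}\label{lem:color}
A.a.s.\ $G'\sim G(n,c'/n)$ has a proper $\chi$-coloring and an orientation in which every vertex has at most $2s-1$ in-neighbors of each color.
\end{lemma}
\begin{proof}
The property passes to subgraphs. So it suffices to prove it for the uniform graph with $\lceil an/2\rceil$ edges, where $a=(4-\eta/3)d$. For large $d$ we have $\chi\ge3$ and $a\le2(\chi-1)\log(\chi-1)$. Bapst, Coja-Oghlan and Efthymiou \cite[Theorems 1.1 and 1.2]{BCE} proved that in this range the graph is a.a.s.\ $\chi$-colorable, and that the law of the graph with a uniform proper coloring is contiguous with respect to the planted model. In that model one first chooses a uniformly random coloring that has enough bichromatic pairs, and then chooses the edges uniformly among those pairs.

We may therefore work in the planted model, where a.a.s.\ all color classes have size $(1+o(1))n/\chi$. Consider two classes with $n'$ vertices in total, and a set $T$ of $t=xn'$ of these vertices. Then $e(T)$ is hypergeometric, with mean at most
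\[
(1+o(1))\frac{t^2}{4}\cdot\frac{a\chi}{(\chi-1)n}=(1+o(1))\frac{a\,xt}{2(\chi-1)}\le(1-\eta/20)\,x\,(2s-1)t .
\]
There are at most $(e/x)^t$ such sets. By \eqref{eq:chernoff}, if $s$ is large then a.a.s.\ $e(T)\le(2s-1)|T|$ for all of them. By Hakimi's theorem \cite{Hakimi}, the edges between the two classes can be oriented with in-degrees at most $2s-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}(3)]
Fix a coloring and orientation of $G'$ as in Lemma~\ref{lem:color}. Let $E_1,\dots,E_\chi\le\R^d$ be pairwise orthogonal subspaces of dimension $s$. For each vertex $v$ of color $i$, independently, let $\p^0(v)$ be a standard Gaussian vector in $E_i$, and let $q^0(v)$ be a standard Gaussian vector in $E_i\cap\p^0(v)^\perp$. Write $x^0=(\p^0,q^0):V\to\R^{2d}$.

The coloring is proper, so $\Phi_{uv}(x^0)=0$ for every edge of $G'$. The Jacobian of these functions at $x^0$ is the $2d$-dimensional rigidity matrix $R(G',x^0)$, up to the order of the columns.

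Since $s\ge2$, the vector $x^0(v)$ almost surely avoids any given hyperplane of $E_i\times E_i$. So any $2s$ such vectors of one color are independent. By projecting to the spaces $E_i\times E_i$, we see that
\begin{equation}\label{eq:colors}
\begin{gathered}
\text{a set of edge vectors of $(G',x^0)$ at a vertex is independent}\\
\text{if it contains at most $2s$ edges to each color class.}
\end{gathered}
\end{equation}
In the same way, any two edge vectors of $(G',\p^0)$ at a vertex are independent.

Let $F$ be the support of a nonzero space of stresses of $(G',x^0)$. By \eqref{eq:colors}, every vertex $v$ of $F$ has more than $2s$ edges of $F$ to some color class. Its incoming edges in $F$, together with one more edge to that class, have independent edge vectors. Thus $\rho_v(F)$ exceeds the in-degree of $v$ in $F$. By (R2), $F$ has more than $\alpha n$ vertices, so $\sum_v\rho_v(F)>|F|+\alpha n$. By Corollary~\ref{cor:stress}, $\dim S(G',x^0)$ is a.a.s.\ at most a constant.

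Apply Lemma~\ref{lem:pin} with $F'=G'$ and $x=x^0$, obtaining $G$. The case $T=\emptyset$ shows that the solutions of
\[
\Phi_{uv}(\p,q)=0,\qquad uv\in E(G),
\]
form a real analytic manifold near $x^0$. Let $X$ be a connected neighborhood of $x^0$ in this manifold. Fix a set $T$ of $d+1$ vertices, and let $\bar G=G[\bar T]$. By Lemma~\ref{lem:pin} and the implicit function theorem, every solution of the equations of $\bar G$ that is close enough to $x^0|_{\bar T}$ extends to a point of $X$.

Every subgraph of $\bar G$ has a vertex of degree at most $2$, so $R(\bar G,\p^0)$ has independent rows. Hence, for $\p'$ in general position close to $\p^0|_{\bar T}$, there is a motion $q'$ of $(\bar G,\p')$ close to $q^0|_{\bar T}$. So the determinant of the vectors $\bar\p(v)$, $v\in T$, does not vanish identically on $X$.

Next, let $u,v\in T$ be non-adjacent in $G$. The graph $\bar G+uv$ has no subgraph of minimum degree $4$, and $d\ge3$, so it has no nonzero stress at $\p'$. Therefore some motion of $(\bar G,\p')$ has $\Phi_{uv}\ne0$. Adding a small multiple of it to $q'$ shows that $\Phi_{uv}$ does not vanish identically on $X$ either.

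These are finitely many analytic functions on a connected manifold, so there is a point $(\p,q)\in X$ at which none of them vanishes. Then $\p$ is in general position, and $q$ is a motion of $(G,\p)$ with $\Phi_{uv}(\p,q)\ne0$ for every non-edge $uv$. Hence $\cl(G,\p)=G$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We end with some questions that our arguments leave open.
\begin{enumerate}
\item How large is the loss of rank near the critical point? A parameter count suggests that it has order $1/|c-c_d|$, and order $\sqrt n$ at $c=c_d$. Our constant $K$ is far larger, and at $c=c_d$ we prove only a bound of $o(n)$. The case $k=2d$ of Theorem~\ref{thm:regular} raises the same question.
\item Is $c_{2d}$ the exact threshold for a giant clique in every general position embedding? Theorem~\ref{thm:closure} gives the upper bound for large $d$, and the lower bound only up to a factor $1-o(1)$. In the plane it gives the lower bound $c_2+1\approx4.588$, whereas $c_4\approx7.843$.
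\item The proofs of Theorems~\ref{thm:rank} and~\ref{thm:regular} use only the block structure of the matrix and \eqref{eq:local}. They therefore apply to every real matrix of this shape that satisfies \eqref{eq:local}, including the cofactor and hyperconnectivity matrices mentioned in \cite{Peled}. The rounding in Lemma~\ref{lem:count} relies on the real numbers. Does Theorem~\ref{thm:spaces} hold over all fields, with $K$ independent of the field?
\end{enumerate}

\end{document}
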